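# Hard particles on bipartite planar maps: a tree bijection without signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouttier, Di Francesco and Guitter counted planar bicubic maps with hard particles by a signed sum over blossom trees. We replace this sum by a bijection. For arbitrary valences, rooted planar bipartite maps with hard particles correspond one-to-one to mobiles with the same vertices, characterized by local inequalities on a single additive charge. This charge is unbounded, and we show that no positive description with finitely many types exists. The bijection covers the Ising model at every temperature and implies the known algebraic solution. A variant treats all higher exclusion rules. In the bicubic case we obtain an explicit, unconditioned branching process that generates the maps. Its offspring laws have exponential tails everywhere except at the crystallization point.

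## 1. Introduction

Planar maps were first counted by recursive decomposition [1], and many of the resulting formulae were later explained by bijections with decorated trees [2–4]. For maps without matter, these trees obey local rules and have positive weights. A random map can then be read off a branching process. This property is hard to retain when the maps carry matter that undergoes a phase transition.

Hard particles on bicubic maps are a basic example. The model was solved by matrix integrals in Ref. [5], where it was shown to have a crystallization transition of Ising type. Bouttier, Di Francesco and Guitter then gave a combinatorial solution [6]. Their main theorem states that, for fixed numbers of vertices of each kind,

$$\#\{\text{rooted bicubic maps with hard particles}\}=\sum_{\mathcal T\ \text{admissible}}(-1)^{n(\mathcal T)} .\tag{1.1}$$

The admissible blossom trees are defined by charge conditions, and $n(\mathcal T)$ is the number of doubly occupied edges. The "good" trees that are actually in bijection with the maps are singled out by a global condition: their closing must not make two particles adjacent. Sect. 6.3 of Ref. [6] discusses this choice between signs and non-locality. It asks whether a branching process with acceptable parameters can reach the transition, and which of its properties would govern the transition.

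The sum rule was extended in Ref. [7] to arbitrary valences and higher exclusion rules, still with signs. The underlying bijection for maps with blocked edges was later included in the general scheme of Ref. [8]. The bijections of Refs. [3,9] reach the Ising model through a change of variables whose weights are not all positive in the ferromagnetic regime. Positive *recursions* are known for related models. They use either two boundary parameters [10,11] or a decomposition along nested loops or clusters [12–14].

Our aim is to remove the signs from Eq. (1.1) while keeping local rules, a single charge, and the vertices of the map. To our knowledge this has not been done before, even in the bicubic case.

We borrow several ideas. The mobiles and their closing are of the kind used in Refs. [4,8], and the use of clusters follows Refs. [12,14]. The closest work in method concerns Eulerian orientations. Bousquet-Mélou and Elvey Price [15] counted these by contracting subpatches. Albenque, Duchi and Schabanel [16] turned this into a bijection with trees, in which positive and negative charges code two different families of maps. The same feature appears below. The point specific to our model is that one family is dismantled by deleting edges and the other by contracting them. With this choice, only one integer has to be remembered.

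Sect. 2 recalls the model and its solution. Sect. 3 states the main theorem, derives the recursive equations and shows that the charge cannot be bounded. Sect. 4 sets up general decompositions, from which the main theorem is deduced in Sect. 5. Sect. 6 treats the Ising model, higher exclusion rules, the algebraic solution and the branching process. Sect. 7 lists what remains open.

## 2. The model and its known solution

### 2.1. Hard particles on bipartite maps

We consider connected planar maps in which every edge joins a black vertex to a white one. Each vertex is empty or occupied, and no edge joins two occupied vertices. A *rooted* map has at least one edge and a marked corner at a black-empty vertex. This is equivalent to the rooting of Ref. [6].

Each face has weight $u$. A vertex of valence $d$ has weight $b_d$, $b_d^*$, $w_d$ or $w_d^*$, according to whether it is black-empty, black-occupied, white-empty or white-occupied. We put $B(t)=\sum_{d\ge1}b_dt^{d-1}$ and define $B^*$, $W$, $W^*$ likewise. The generating function of rooted maps is denoted by $G$. The *bicubic case* is $u=1$, $B=W=gt^2$, $B^*=W^*=gzt^2$.

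### 2.2. The bicubic solution and its phase diagram

Define power series in $g$ by

$$S=1+2gR,\quad T=-g^3zV^4,\quad R=gV^2+gzS^2+2g^2zT,\quad V=S+2g^2zVS.\tag{2.1}$$

It is shown in Sects. 3.4 and 6.3 of Ref. [6] that

$$G=g\,(R-gR^2-g^3zV^4-4g^2zST),\qquad [g^{2n}]G=\frac{3}{2(n+2)}[g^{2n}]S\quad(n\ge1).\tag{2.2}$$

Let $z>0$ and $v=2g^2zV$. Then $S=V/(1+v)$, and Eq. (2.1) reduces to $2g^2z=\psi(v)$, where

$$\psi(v)=\frac{v}{(1+v)^2}-\frac{2v^2-v^4}{2z},\qquad \psi'(v)=\frac{(1-v)\big(z-2v(1+v)^4\big)}{z(1+v)^3}.\tag{2.3}$$

The critical value $g_c(z)$ is attained when $v$ reaches the first positive zero of $\psi'$. Thus $v$ is analytic in $g$ on $[0,g_c)$ and continuous at $g_c$, and

$$0<v\le1,\qquad 2v(1+v)^4\le z\qquad\text{for }0<g\le g_c(z).\tag{2.4}$$

Both equalities hold together only at the *crystallization point* $z=32$, $g=g_+=\sqrt{15}/64$.

## 3. Hard particles via nested mobiles: main results

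### 3.1. Mobiles

A *mobile* is a finite plane tree whose nodes are vertices of the four kinds above, *squares* and *buds*. A bud is a dangling half-edge and has no children. A distinguished root edge joins a black-empty vertex $r$ to a square $s$, and the tree is oriented away from this edge. The children of a node are ordered counterclockwise, starting from its parent edge or from the root edge. They obey the following table.

| Node | Allowed children |
|---|---|
| black-empty | buds, white-occupied vertices |
| white-occupied | black-empty vertices, squares |
| square | white-empty vertices |
| white-empty | black-empty vertices, black-occupied vertices, squares |
| black-occupied | buds |

Any node may be childless. The valence of a vertex counts its edges and buds, except for the root edge.

The *charge* of a node is computed in its subtree, the node itself included:

$$q=\#\text{squares}+\#\text{white-empty vertices}-\#\text{buds}.$$

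We attach a *list* of integers to each black-empty vertex and to each square.

- For a black-empty vertex, replace each white-occupied child by the sequence of its own children. Write down the charges of the resulting nodes.
- For a square, write for each child in turn the number $1$, followed by the charges of that child's children. End the list with one more $1$.

In both cases the list sums to the charge of the node.

### 3.2. Nested mobiles and main theorem

A mobile is *nested* if it satisfies the following conditions.

- **(N1)** In the list of a black-empty vertex, every initial sum is $\le0$.
- **(N2)** In the list of a square, every nonempty final sum is $\ge1$.
- **(N3)** $q(r)+q(s)=1$.

To *close* a nested mobile, walk counterclockwise around the subtree of $r$ and then around that of $s$, keeping a stack. Each bud met is put on the stack. Whenever the walk follows an edge from a square to a white vertex, remove the top bud and glue it to that white vertex, in place of that edge. Finally erase the squares and the root edge. The latter leaves a marked corner at $r$.

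**Main theorem.** *Closing is a bijection from nested mobiles to rooted planar bipartite maps with hard particles. It preserves the vertices, with their colors, states and valences. The number of squares of the mobile is the number of faces of the map.*

In particular, the right-hand side of Eq. (1.1) can be replaced by the number of nested mobiles whose black and white vertices are trivalent.

For example, two such mobiles have two vertices. In the first, $r$ has three buds and $s$ has one child, which carries two childless squares. In the second, $s$ is childless, and $r$ has two buds followed by a white-occupied child carrying two childless squares. They account for the term $g^2(1+z)$ of $G$.

### 3.3. Recursive equations

An *A-tree* is a tree obeying the table, (N1) and (N2), whose top node is black-empty. A *Q-tree* is defined in the same way with a square on top. Let $A_n$ count A-trees of charge $-n$, the top vertex being weighted as if it had a parent. Let $Q_j$ count Q-trees of charge $j+1$. Squares have weight $u$. Set

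$$A(x)=\sum_{n\ge0}A_nx^n,\qquad Q(x)=\sum_{j\ge0}Q_jx^{-j-1}.$$

With brackets selecting powers of $x$, define

$$Dh=[(A+Q)h]_{\ge0},\qquad Eh=[(A+Q+B^*(x))h]_{<0},\qquad \tau(h)=[x^{-1}]\,Qh.$$

The operator $D$ appends an entry to a list while enforcing (N1). The operator $E$ prepends an entry while enforcing (N2). We read the children of a black-empty vertex in order, and we detach the first child of a square. With $Y=x+W^*(D)$, this gives

$$A=B(Y)\,1,\qquad xQ=u+W(E)\,Q.\tag{3.1}$$

By (N3) and the main theorem,

$$G=\tau\big(YB(Y)\,1\big).\tag{3.2}$$

These equations contain no subtraction, and they determine all the series order by order in the vertex weights. When valences are bounded, each of their terms involves a bounded number of subtrees. Only the charges of these subtrees matter.

### 3.4. The charge cannot be bounded

A positive context-free description of trees, with finitely many types, leads to a *proper positive system* $F_i=\Phi_i(g,F_1,\dots,F_k)$. Here each $\Phi_i$ is a polynomial with nonnegative real coefficients, with no constant term and no term $cF_j$.

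We use the following theorem of Banderier and Drmota [17]. If a component $F$ of the power series solution is not a polynomial, then the first nonconstant term of its Puiseux expansion at its radius of convergence has exponent $2^{-i}$ with $i\ge1$, or a negative dyadic exponent.

**Theorem 2.** *Take the bicubic case with $z=32$, and let $a$ be an integer. No component $F$ of a proper positive system satisfies $[g^n]F\asymp n^a[g^n]G$.*

Here $\asymp$ means that each side is at most a constant times the other. The factor $n^a$ allows for marked leaves or faces, as in the usual re-rooting of trees. For $z=0$ such a system does exist, with $F=S-1$ and $a=1$.

*Proof.* For $z=32$, the function $\psi'$ has a double zero at $v=1$. Hence $S=S(g_+)-c(g_+-g)^{1/3}+\cdots$ with $c\ne0$. By Eq. (2.2), $S$ has nonnegative coefficients, so its radius is $g_+$. We would also have $[g^n]F\asymp n^{a-1}[g^n]S$. Then $F$ has radius $g_+$ and, for $m$ large and $g\uparrow g_+$,

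$$F^{(m)}(g)\asymp S^{(m+a-1)}(g)\asymp(g_+-g)^{4/3-a-m}.$$

The exponent in the theorem of Ref. [17] would therefore be $4/3-a$, which is not dyadic. ∎

## 4. Cutting maps into blocks and fillings: generalities

We work here with a general exclusion rule, for later use. Fix $p\ge1$. Each vertex carries at most $p$ particles, and the two ends of an edge carry at most $p$ in total. The *level* of a white vertex is its number of particles. The level of a black vertex is $p$ minus its number of particles. The exclusion rule becomes

$$\text{level of the white end}\ \le\ \text{level of the black end}\qquad\text{on every edge}.\tag{4.1}$$

All maps in this section obey this rule. They may consist of a single vertex, and their black vertices may carry buds.

We follow the contour of a face by leaving each vertex along the half-edge that comes next counterclockwise, passing over buds. A marked corner thus orders the half-edges at its vertex and the buds in its face.

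### 4.1. Clusters, blocks and fillings

An *$\ell$-cluster* is a connected component of the subgraph induced by the vertices of level $\ge\ell$. By Eq. (4.1), an edge leaving an $\ell$-cluster has its black end in the cluster, and its white end has level $<\ell$. We regard these edges as buds of the cluster.

For $0\le\ell\le p$, an *$\ell$-filling of length $j$* is a map without buds, with a marked corner at a black vertex $\infty$ of level $\ell$ and valence $j$. The rooted maps that we want to count are the $p$-fillings of positive length.

For $1\le\ell\le p$, an *$\ell$-block* is a map with a marked corner at a black vertex, called its root. The face containing this corner is *external*. We require that all buds lie in the external face, and that all vertices incident to this face have level $\ge\ell$. The *width* of a block is the valence of its root. The block is *reduced* if its root has level exactly $\ell$.

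Let $K$ be a map whose levels are all $\ge\ell$. Let $F$ be a face of $K$ with a chosen corner and $j$ buds. We *fill* $F$ with an $(\ell-1)$-filling of length $j$ as follows. Delete $\infty$, draw the rest inside $F$, and let the $i$-th bud take the place of the $i$-th half-edge of $\infty$. The result obeys Eq. (4.1), and $K$ is one of its $\ell$-clusters.

Conversely, let $F$ be a face of an $\ell$-cluster of some map, and suppose that $F$ contains no bud of that map. Since the cluster is connected, $F$ is an open disk. Collapsing its complement to a point gives the unique $(\ell-1)$-filling from which the content of $F$ arises. The faces of this filling are the faces of the map that lie in $F$.

The boundary of the external face of a block is connected, so it lies in the $\ell$-cluster of the root. This gives the following description.

**(B)** *An $\ell$-block is a map $K$ with all levels $\ge\ell$ and a marked corner at a black vertex, in which every non-external face has been filled with an $(\ell-1)$-filling. The map $K$ is the $\ell$-cluster of the root.*

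**Proposition (P1).** *For $\ell\ge1$, the $\ell$-fillings of length $k$ are in bijection with the pairs made of a reduced $\ell$-block of width $k$ and an $(\ell-1)$-filling whose length is the number of buds of the block.*

*Proof.* Take the $\ell$-cluster of $\infty$ and remove the content of its face containing the marked corner. By (B), what remains is a reduced $\ell$-block. The inverse operation fills the external face. ∎

### 4.2. Dismantling a block

We define four moves on a reduced $\ell$-block with $n$ buds. The first two add a new last half-edge at the root, just before the marked corner.

- **(a)** Add a bud.
- **(b0)** Add an edge to a new white vertex of level $\ell$.

The other two moves are allowed when the last half-edge of the root belongs to an edge $e$. Let $w$ be the white end of $e$, and let $c$ be the corner of $w$ that precedes $e$. In the external contour, $c$ comes immediately before the marked corner, hence after all the buds.

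- **(b1)** Join $c$ by a new edge to the marked corner of another $\ell$-block. The buds of that block come after the $n$ old ones.
- **(b2)** Choose an $(\ell-1)$-filling of length $j<n$. Glue the $(j+1)$-th bud from the end to $c$. This encloses the last $j$ buds in a new face. Fill this face, keeping the buds in their order.

By (B), each move produces a reduced $\ell$-block.

**Proposition (P2).** *Every reduced $\ell$-block is obtained from the isolated root by a unique sequence of moves. The blocks and fillings used in these moves have fewer edges than the block itself.*

*Proof.* Take a block of positive width. We show that it arises from a unique block by a unique move, and then conclude by induction on the number of half-edges.

If the last half-edge of the root is a bud, the move is (a). Otherwise define $e$, $w$ and $c$ as above. The vertex $w$ has level $\ge\ell$ because it is incident to the external face. It has level $\le\ell$ because it is adjacent to the root. If $w$ is univalent, the move is (b0).

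In the remaining case, let $h\neq e$ be the edge that precedes $c$ at $w$. It borders the external face, so it belongs to the cluster $K$ of (B).

Suppose that $h$ is a bridge of $K$. Deleting it leaves two pieces of the form (B). One contains both $w$ and the root, since these are joined by $e$. We mark the other at the corner where $h$ was attached. This undoes a move (b1).

Suppose that $h$ is not a bridge of $K$. Its other side is then a non-external face $F$ of $K$. Remove the filling of $F$ and detach $h$ from $w$, so that $h$ becomes a bud. The result has the form (B). Its external contour meets first the old buds, then $h$, then the buds of $F$. This undoes a move (b2).

These four cases are exclusive, and each move produces the case assigned to it. The blocks and fillings that are removed do not contain $e$, so they have fewer edges. ∎

### 4.3. Peeling a filling of level zero

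An *$(n,m)$-filling* is a map without buds, with a marked corner at an uncolored vertex $\infty$ of level $0$. The half-edges of $\infty$ are, in order, $n$ black ones and then $m$ white ones. All other half-edges have the color of their vertex. Every edge has one half of each color and obeys Eq. (4.1). Loops at $\infty$ are allowed.

The $(n,0)$-fillings are the $0$-fillings of length $n$. The only $(0,0)$-filling is the isolated vertex.

**Proposition (P3).** *For $n\ge1$, the $(n,0)$-fillings are in bijection with the pairs made of*

- **(c)** *a white vertex of level $0$ and valence $d\ge1$, and an $(n-1,d-1)$-filling.*

*For $m\ge1$, the $(n,m)$-fillings are in bijection with the pairs of the following three kinds:*

- **(d1)** *a black vertex of level $0$ and valence $d\geq 1$, and an $(n+d-1,m-1)$-filling;*
- **(d2)** *a $1$-block with $N\ge0$ buds, and an $(n+N,m-1)$-filling;*
- **(d3)** *a $0$-filling of length $j<n$, and an $(n-j-1,m-1)$-filling.*

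*Each constituent has fewer edges than the original filling.*

*Proof.* For (c), the last half-edge of $\infty$ leads to a white vertex, whose level is $0$ by Eq. (4.1). Contract that edge. The inverse splits the white half-edges off $\infty$ onto a new vertex, joined to $\infty$ by a new edge.

For $m\ge1$, let $e$ be the edge containing the first white half-edge of $\infty$. If $e$ leads to a black vertex of level $0$, contract it. This is (d1), and it is again inverted by splitting.

If $e$ is a loop, it encloses the last $j$ black half-edges, for some $j<n$. It divides the sphere into two disks. The disk without the marked corner contains a $0$-filling of length $j$, and the other contains an $(n-j-1,m-1)$-filling. Any two such fillings can be assembled in this way. This is (d3).

Otherwise $e$ leads to a black vertex of positive level. Let $K$ be its $1$-cluster, and let $F$ be the face of $K$ containing $\infty$. Take $K$ together with the contents of its other faces. Delete $e$ and mark its corner, and regard the $N$ other edges leaving $K$ into $F$ as buds. By (B), this is a $1$-block.

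Now collapse this block and $e$ onto $\infty$. The $N$ edges end at white half-edges of level $0$, so the result is an $(n+N,m-1)$-filling. Conversely, given such a filling and any $1$-block with $N$ buds, let these buds take the place of the last $N$ black half-edges of $\infty$, and restore $e$. All edges leaving the block end at level $0$. The cluster $K$, and hence the block, is therefore recovered by the procedure above. This is (d2). ∎

## 5. Application to hard particles: proof of the main theorem

Take $p=1$. Level $1$ consists of the black-empty and white-occupied vertices. Level $0$ consists of the black-occupied and white-empty vertices. Every $1$-block is reduced.

### 5.1. Coding blocks and fillings by trees

We construct two bijections simultaneously:

$$\begin{aligned}\{1\text{-blocks with }n\text{ buds}\}&\longleftrightarrow\{\text{A-trees of charge }-n\},\\ \{0\text{-fillings of length }j\}&\longleftrightarrow\{\text{Q-trees of charge }j+1\}.\end{aligned}\tag{5.1}$$

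Given a block, we record its sequence of moves from (P2) below a black-empty vertex. A move (a) gives a bud, and a move (b0) gives a white-occupied child. Each subsequent move (b1) or (b2) gives a child of this white vertex, namely the tree that codes the block or filling used.

Moves (a), (b1) and (b2) change the number of buds by $-q$, where $q$ is the charge of the node recorded. The only restriction on the entries of the list is the condition $j<n$ in (b2). It says that the number of buds never becomes negative, which is exactly (N1). The final number of buds is minus the total charge.

Given a filling of length $j$, we iterate (P3) until the isolated vertex is reached, and we record the steps below a square. A step (c) gives a white-empty child of valence $d$. The next $d-1$ steps give its children:

- a black-occupied vertex with its buds, for (d1);
- an A-tree, for (d2);
- a Q-tree, for (d3).

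Let $(a_1,\dots,a_k,1)$ be the list of the square. The $i$-th step changes the number of black half-edges of $\infty$ by $-a_i$. The only restrictions are that this number starts at $j$, stays nonnegative and ends at $0$. Its value after $i$ steps is therefore $a_{i+1}+\dots+a_k$. So the restrictions say exactly that (N2) holds and that the charge is $j+1$.

The two sides of Eq. (5.1) thus have the same recursive description. The constituents have fewer edges on the map side and fewer nodes on the tree side. By induction, both correspondences are bijections. They preserve all vertices other than $\infty$, with their valences.

The same induction counts faces. An A-tree has as many squares as its block has non-external faces, and a Q-tree has as many squares as its filling has faces. Indeed, these numbers of faces add under all moves and steps. The top square of a Q-tree accounts for the face of the final isolated vertex.

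### 5.2. End of the proof

By (P1), a rooted map is a pair made of a $1$-block of positive width with $n$ buds and a $0$-filling of length $n$. By Eq. (5.1), this is an A-tree of charge $-n$ together with a Q-tree of charge $n+1$. Joining their tops by a root edge gives a nested mobile. Every nested mobile arises exactly once, with the convention that $r$ has at least one child. (The bare root edge would code the map with no edge, and we discard both.)

It remains to identify the inverse of this bijection with closing. We check two statements by induction on the tree.

1. The walk around an A-tree does not touch the buds already on the stack. It builds the corresponding block, and adds the buds of that block to the stack in contour order.
2. Consider a Q-tree of charge $j+1$, and suppose the stack holds at least $j$ buds. The walk around the tree, stopped before returning to the parent, attaches the corresponding filling to the top $j$ buds and removes them. It leaves the rest of the stack unchanged.

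For the first statement, meeting a bud is move (a), descending to a white child is (b0), and going around an A-subtree is (b1). Going around a Q-subtree uses $j$ buds for its filling. The return to the white parent then glues the next bud to that parent, which completes move (b2).

For the second statement, the top buds of the stack are at all times the black half-edges of $\infty$. Its white half-edges are the unvisited half-edges of the current white-empty vertex. Descending from the square to a child glues the top bud to that child, which is step (c). Visiting the three possible kinds of children performs steps (d1), (d2) and (d3).

Applying the first statement at $r$ and the second at $s$ shows that closing builds the block and then fills its external face. This proves the main theorem. ∎

## 6. Discussion

### 6.1. The Ising model

Following Sect. 6.1 of Ref. [6], take $B^*(t)=W^*(t)=\nu t$, so that all occupied vertices are bivalent. Erasing them gives an arbitrary planar map with an arbitrary black and white coloring, and a weight $\nu$ per monochromatic edge.

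The main theorem therefore codes Ising maps rooted at a black vertex by nested mobiles with positive weights. This holds for all valences, all magnetic fields and all $\nu>0$, including the ferromagnetic range $\nu>1$.

### 6.2. Higher exclusion rules

For general $p$ we define trees recursively, with $1\le\ell\le p$.

- An *$\ell$-comb* is a sequence of buds and of white vertices of level $\ell$. The children of these white vertices are $A_\ell$-trees or $Q_{\ell-1}$-trees. The list of the comb is formed as for a black-empty vertex and must satisfy (N1). The charge of the comb is the sum of this list, and its *width* is the length of the original sequence.
- An *$A_\ell$-tree* is an $\ell$-comb together with a head. The head is either a black vertex of level $\ell$ and valence equal to the width plus one or, if $\ell<p$, an $A_{\ell+1}$-tree whose charge is minus the width. The charge of the tree is that of the comb.
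- A *$Q_\ell$-tree* is an $\ell$-comb together with a $Q_{\ell-1}$-tree, their two charges adding up to $1$. Its own charge is the width plus one.
- A *$Q_0$-tree* is a square satisfying (N2), whose children are white vertices of level $0$. The children of these are $A_1$-trees, $Q_0$-trees, or black vertices of level $0$ carrying only buds. Its charge is the sum of its list.

**Theorem 3.** *Rooted planar bipartite maps with at most $p$ particles per edge and root valence $k\ge1$ are in bijection with $Q_p$-trees of charge $k+1$. Non-root vertices are preserved, with their colors, levels and valences. The number of faces is the number of squares.*

*Proof.* We need one more decomposition. Take an $\ell$-block with $n$ buds that is not reduced, and let $K$ be the $(\ell+1)$-cluster of its root. Let $F$ be the face of $K$ containing the marked corner. Together with the contents of its other faces, $K$ is an $(\ell+1)$-block, with say $k'$ buds.

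Collapse this sub-block to a black vertex of level $\ell$. Its neighbors have level $\le\ell$, so we obtain a reduced $\ell$-block of width $k'$ with $n$ buds. Conversely, any $(\ell+1)$-block with $k'$ buds can be substituted for the root of such a reduced block. It is then recovered from the $(\ell+1)$-cluster of the root.

Now repeat Sect. 5.1. Reduced blocks correspond to combs by (P2), and general blocks to $A_\ell$-trees by the decomposition just given. Fillings correspond to $Q_\ell$-trees by (P1) and (P3).

The recursion terminates. Indeed, (P2) and (P3) decrease the number of edges. The other two decompositions do not increase it. They produce a reduced block, together with a filling of lower index $\ell$ or a block of higher index $\ell$. Vertices and faces are counted as before. ∎

### 6.3. Recovering the algebraic solution

Return to $p=1$, with bounded valences. We show that the signed equations of Ref. [6] follow from Eq. (3.1) by a change of basis. The tool is biorthogonalization, familiar from matrix models [5]. Related band matrices appear in the enumeration of labeled mobiles [18].

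Work with power series in the vertex weights whose coefficients lie in $\mathbb Q(u)[x]$. All statements below are meant order by order. Put $X=D+B^*(x)$ and $Ph=\tau(h)\,1$. The definition of $D$ gives $[D,x]=P$. Moreover $E$ is the transpose of $X$ for the pairing $[x^{-1}]\,hh'$. Hence Eq. (3.1) yields

$$[D,Y]=[X,x]=P,\qquad (D-B(Y))\,1=0,\qquad \tau\circ(x-W(X))=0.$$

Commuting the operators through powers of $Y$ and $X$, we find

$$\begin{aligned}(D-B(Y))\,Y^n1&=\sum_{a+b=n-1}\tau(Y^b1)\,Y^a1,\\ \tau X^n\,(x-W(X))&=\sum_{a+b=n-1}\tau(X^a1)\,\tau X^b.\end{aligned}\tag{6.1}$$

At order zero, $\tau(X^aY^b1)=u^{a+1}\delta_{ab}$. All leading minors of this pairing are therefore invertible. Gaussian elimination gives vectors $e_n$ and forms $e_m^*$ with $e_m^*(e_n)=\delta_{mn}$. Here $e_n$ is $Y^n1$ plus a combination of the earlier $Y^b1$. The form $e_m^*$ is a combination of the $\tau X^a$ with $a\le m$, with invertible leading coefficient. Since $e_n=x^n$ at order zero, the $e_n$ form a basis.

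Give *degree* $n-m$ to the matrix entry $e_m^*(Me_n)$ of an operator $M$. By construction, $Y$ has entries $1$ in degree $-1$ and none below, while $X$ has none above degree $1$. By Eq. (6.1), $D-B(Y)$ has entries $u$ in degree $1$ and none below, while $x-W(X)$ has none in degree $\ge0$. Let $J$ be the shift $e_n\mapsto e_{n-1}$, with $Je_0=0$. With brackets now selecting degrees, we obtain

$$\begin{aligned}Y&=J^{\mathsf T}+[W(X)+W^*(D)]_{\ge0},& x&=Y-W^*(D),\\ X&=uJ+[B(Y)+B^*(x)]_{\le1},& D&=X-B^*(x).\end{aligned}\tag{6.2}$$

By induction on the order, each of these matrices is, at each order, a banded Toeplitz matrix plus a matrix with finitely many nonzero entries. For such a matrix $M$, let $M_c$ be the eventual value of its entries of degree $c$. The *symbol* $\hat M=\sum_cM_c\zeta^c$ is multiplicative. So the symbols satisfy Eq. (6.2) with $J$ and $J^{\mathsf T}$ replaced by $\zeta$ and $\zeta^{-1}$.

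We also have the classical identity $\operatorname{Tr}[M,N]=-\operatorname{Res}_\zeta\hat M\,d\hat N$. Finite matrices contribute nothing to it, and for shifts it reads $\operatorname{Tr}[J^a,(J^{\mathsf T})^b]=a\delta_{ab}$. Since $YB(Y)P=[YB(Y)D,Y]$, Eq. (3.2) becomes

$$G=-\operatorname{Res}_\zeta\ \hat YB(\hat Y)\hat D\,d\hat Y.\tag{6.3}$$

Finally let $\Delta h=(h-h(0))/x$. We have $\Delta=(Jx)^{-1}J$, because both operators send $xh$ to $h$ and $1$ to $0$. Hence $\hat\Delta=1/\hat x$. Taking symbols in $D=A(x)+\sum_jQ_j\Delta^{j+1}$ gives $\hat D=A(\hat x)+Q(\hat x)$. Therefore

$$[x^n](A+Q)=-\operatorname{Res}_\zeta\ \hat D\,\hat x^{-n-1}\,d\hat x\qquad(n\in\mathbb Z).\tag{6.4}$$

In the bicubic case, the exponents in $\hat X,\hat D$ are $1$ modulo $3$, and those in $\hat Y,\hat x$ are $2$ modulo $3$. Put $R=Y_2$, $S=D_1$, $T=D_4$ and $V=X_1$. Then Eq. (6.2) gives

$$\hat D=g\zeta^{-2}+S\zeta+T\zeta^4,\qquad \hat x=-g^3z\zeta^{-4}+(1-2g^2zS)\zeta^{-1}+gV^2\zeta^2.\tag{6.5}$$

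It also gives the first three equations (2.1), and the fourth multiplied by the invertible factor $1-2g^2zV$. Eq. (6.3) reduces to the first formula in Eq. (2.2). The main theorem thus implies the enumeration of Ref. [6].

### 6.4. A branching process with an Ising transition

Take the bicubic case with $z>0$ and $0<g\le g_c(z)$. Put $Z_q=A_{-q}$ for $q\le0$ and $Z_q=Q_{q-1}$ for $q\ge1$. Expanding Eq. (3.1) gives

$$Z_q=\sum_{\rho}\operatorname{wt}(\rho)\,Z_{q_1}\cdots Z_{q_k},\qquad k\le4,$$

where $\rho$ runs over *rules* and $\operatorname{wt}(\rho)$ is a monomial in $g$ and $z$. For $q\le0$, a rule specifies the children of a black-empty vertex and the charges of its grandchildren. For $q\ge1$, it either declares the square childless, or specifies its first child, the kinds and charges of that child's children, and the charge of the rest of the square.

Let each individual of type $q$, independently, choose the rule $\rho$ with probability

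$$\operatorname{wt}(\rho)\,Z_{q_1}\cdots Z_{q_k}/Z_q,$$

and have children of types $q_1,\dots,q_k$. The ancestor uses Eq. (3.2) in the same way.

**Theorem 4.** *(i) The process is well defined and dies out almost surely. It produces a nested mobile, whose closing is a given map with probability $g^{\#\mathrm{vertices}}z^{\#\mathrm{particles}}/G$.*

*(ii) If $(g,z)\ne(g_+,32)$, then for each type the largest absolute charge among the children has an exponential tail.*

*(iii) At $(g_+,32)$, with $x_c=9/(128g_+)$ and constants $c,c'>0$,*

$$A_n\sim c\,x_c^{-n}n^{-7/3}\quad(n\equiv2\bmod 3),\qquad Q_j\sim c'\,x_c^{\,j}j^{-7/3}\quad(j\equiv0\bmod 3).$$

*In particular, for $n\equiv 2 \bmod 3$, an individual of type $-2$ chooses the list $(-n,n-1,-1)$ with probability $g^2zA_nQ_{n-2}/A_2\asymp n^{-14/3}$.*

*Proof.* Put $\eta=1/\zeta$. By Eqs. (2.1) and (6.5), the symbols $\hat x$ and $\hat D$ become

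$$\xi(\eta)=gV^2\eta^{-2}+\frac{\eta}{1+v}-g^3z\eta^4,\qquad\theta(\eta)=\xi(V/\eta).$$

*(i)* As a quadratic polynomial in $\eta^3$, $\eta^2\xi$ has a negative root and a positive root of larger modulus. Let $\Gamma$ be a circle centered at $0$ that separates the three small zeros of $\xi$ from the three large ones. For small $g$ we may take the unit circle, and Eq. (6.4) reads

$$[x^n](A+Q)=\frac1{2\pi i}\oint_\Gamma\theta\,\xi^{-n-1}\,d\xi.\tag{6.6}$$

The right side is analytic in $g$ on $(0,g_c)$ and continuous at $g_c$. The left side has nonnegative coefficients in $g$. By Pringsheim's theorem and monotone convergence, it converges for $g\le g_c$, and Eq. (6.6) holds there. The same argument shows that $G$ is finite.

The product of the probabilities along a finite genealogy telescopes to the weight of its mobile divided by $G$. By the main theorem these numbers sum to $1$, which proves (i).

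*(ii)* The equation $\xi'=0$ is quadratic in $\eta^3$. By Eq. (2.4), its discriminant satisfies

$$\frac1{(1+v)^2}-\frac{8v^2}{z}\ \ge\ \frac{(1-v)^2}{(1+v)^4}\ \ge\ 0,$$

and it vanishes only at the crystallization point. So the critical points of $\xi$ are two positive numbers $\eta_-\le\eta_+$ and their multiples by cube roots of unity. At a critical point, $\xi=3gV^2\eta^{-2}+3g^3z\eta^4$. Also $\xi$ increases on $[\eta_-,\eta_+]$. The values $x_\pm=\xi(\eta_\pm)$ therefore satisfy $0<x_-\le x_+$, with equality only at the crystallization point.

Sum Eq. (6.6) over $n$ and take residues. The pole at $\eta=0$ contributes a polynomial in $t$. Up to such a polynomial:

- for small $t$, $A(t)$ is the sum of $\theta$ over the three roots of $\xi=t$ inside $\Gamma$;
- for large $t$, $-Q(t)$ is the sum of $\theta$ over the two roots of $\xi=t$ near $0$.

Both functions are algebraic, and their finite singularities lie among the critical values of $\xi$.

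Let $t$ decrease from $+\infty$. The two roots defining $Q$ are the negative root and the root in $(0,\eta_-)$. They remain simple for $t>x_-$. Pringsheim's theorem gives $\limsup Q_j^{1/j}\le x_-$.

Now suppose that $x_-<x_+$, and let $t$ increase from $0$. The set of three roots defining $A$ remains invariant under complex conjugation. At $t=x_-$, the only collision is that of two conjugate roots at the local minimum $\eta_-$. Either both belong to the set or neither does, so $A$ is analytic at $x_-$. Pringsheim's theorem gives $\limsup A_n^{1/n}\le1/x_+$.

Choose $x_-<t_1<t_2<x_+$. For a fixed parent type, the charges of the children have bounded sum. If the positive ones add up to $N$, the rule therefore has probability $O((t_1/t_2)^N)$. There are only polynomially many such rules, which proves (ii).

*(iii)* At the crystallization point, $\eta_\pm=\sqrt V=1/(8g_+)$. With $\eta=\sqrt V e^\sigma$,

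$$128g_+\,\xi=2e^{-2\sigma}+8e^{\sigma}-e^{4\sigma}=9-12\sigma^3-9\sigma^4+O(\sigma^5).$$

The function $\theta$ is obtained by changing $\sigma$ into $-\sigma$. Three roots of $\xi=t$ merge at $t=x_c$, and on each of them

$$\theta=2x_c-t-\frac{18\,\sigma^4}{128g_+}+O(\sigma^6).$$

At leading order, the three values of $\sigma^4$ are a nonzero multiple of $(x_c-t)^{4/3}$ times the three cube roots of unity. A sum over one or two of these roots therefore has singular exponent exactly $4/3$.

The function $Q$ involves exactly one of them. The function $A$ involves at most two, since one of its three roots is negative. It also involves at least one. Otherwise it would have no positive singularity, and it would be entire and algebraic, hence a polynomial. This is false, as A-trees without squares have arbitrarily many buds.

The only other singularities of modulus $x_c$ are the rotations of $x_c$ by cube roots of unity. They reflect the fact that $A_n=0$ unless $n\equiv2$, and $Q_j=0$ unless $j\equiv0$, modulo $3$. Singularity analysis of algebraic functions [19, Chaps. VI–VII] now gives the stated asymptotics. ∎

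This answers the two questions of Sect. 6.3 of Ref. [6], with nested mobiles in place of good trees. The transition is reached with true probabilities and without conditioning. It is the only point at which an individual can produce large charges of opposite signs at polynomial rather than exponential cost.

## 7. Conclusion

We have replaced the signed sum rule of Ref. [6] by a bijection with locally characterized trees, valid for all valences. For hard particles, one integer label suffices, and finitely many labels do not.

Two questions remain open. For $p\ge2$, the trees of Theorem 3 are free of signs, but their rules compare a charge with a width. Written with bounded arity, they need two integers, and we do not know whether one would do. Also, we have not determined the scaling limit of nested mobiles at the crystallization point. Theorem 4 supplies the asymptotics from which such a study could start.
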